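\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\title{Complex Orthogonal Designs with Linear Processing:\\ Maximal Rate, Minimal Delay and Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generalized complex orthogonal design (GCOD) with parameter $[p,n,k]$ is a $p\times n$ matrix of complex linear forms in $z_1,\dots,z_k,z_1^*,\dots,z_k^*$ whose columns are orthogonal and have positive definite squared norms. When every nonzero entry is $\pm z_i$ or $\pm z_i^*$ and the column norms are $\sum|z_i|^2$, Li and Kan classified the designs of first type, which include those of maximal rate.

We remove the restrictions on the entries and on the norms. For $n=2m$ or $2m-1$, we prove that every GCOD satisfies the sharp bound $k/p\le (m+1)/(2m)$. The previous bounds were $4/5$ in general and $3/4$ for equal column norms. We determine all parameters of first type GCODs and of maximal-rate GCODs, and hence the minimal delay. For equal column norms we classify both kinds of designs up to equivalence.
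\end{abstract}

\section{Introduction}

Orthogonal designs give space-time block codes with full diversity and simple maximum-likelihood decoding, as shown by Alamouti \cite{Ala98} and by Tarokh, Jafarkhani and Calderbank \cite{TJC99}. A design with parameter $[p,n,k]$ sends $k$ complex symbols over $n$ antennas in $p$ time slots. The two basic problems are to find the maximal rate $k/p$ for given $n$, and the minimal delay $p$ at that rate.

Both are solved for combinatorial complex orthogonal designs (CODs), whose nonzero entries are $\pm z_i$ or $\pm z_i^*$. Let $n=2m$ or $2m-1$. Liang \cite{Lia03} proved that the maximal rate is $\frac{m+1}{2m}$. Adams et al.\ \cite{AKP07,AKM10} proved that the delay is then at least $\binom{2m}{m-1}$, and at least twice this when $n\equiv2\pmod4$. The designs of \cite{LFX05} attain these values. The rate bound and the bound $\binom{2m}{m-1}$ were extended to entries with unimodular coefficients in \cite{L10}. Li and Kan \cite{LK} found all parameters and structures of first type CODs, a class that is defined by a forbidden $2\times2$ submatrix and contains all maximal-rate CODs. A class of rate $1/2$ CODs was later classified in \cite{GLK}.

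These proofs follow single variables through the matrix, so they do not apply to GCODs, whose entries are linear combinations. For $n\ge3$, Liang and Xia \cite{LX03} showed that a GCOD cannot have rate $1$. Wang and Xia \cite{WX03} bounded the rate by $4/5$, and by $3/4$ under the equal weight condition. We know of no later improvement; the account in \cite{GLK} still quotes $3/4$. Li \cite{Li12} classified square equal weight GCODs, and conjectured that every parameter achieved by an equal weight GCOD is achieved by a COD.

In this paper we prove the following.
\begin{itemize}
\item[1)] Every GCOD has rate at most $\frac{m+1}{2m}$ (Theorem \ref{thm:rate}).
\item[2)] First type GCODs have exactly the parameters of first type CODs. Those with equal weights are equivalent to catenations of the designs of Li and Kan (Theorem \ref{thm:first}).
\item[3)] With no hypothesis on the type, a maximal-rate GCOD has the parameter of a maximal-rate COD. With equal weights, it is determined by its parameter up to equivalence (Theorem \ref{thm:max}).
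\end{itemize}
Thus the maximal rate and minimal delay problems are solved for GCODs, and Li's conjecture holds for first type designs and for maximal-rate designs.

Like Wang and Xia, we work with ranks of the coefficient matrices of the columns. The new tool is an inequality for two filtrations of the space of variables, which can be proved by deleting one column at a time. Its equality case yields a decomposition that replaces the zero patterns of \cite{AKP07}. Our use of representation theory follows the treatment of square designs in \cite{TH02,Li12}.

Section 2 fixes notation, and Section 3 gives the definitions and the known constructions. Section 4 proves the rate bound. Sections 5 and 6 study first type and maximal-rate GCODs. Section 7 states the classification.

\section{Notations}

Throughout, $m=\lceil n/2\rceil$ and $[n]=\{1,\dots,n\}$. For $S\subseteq[n]$ we write $S^c$, $S+j$ and $S-i$ for $[n]\setminus S$, $S\cup\{j\}$ and $S\setminus\{i\}$. Binomial coefficients outside the usual range are zero.

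All vector spaces are finite-dimensional complex inner product spaces. We write $A^T$, $\overline A$ and $A^H$ for the transpose, conjugate and conjugate transpose of $A$, and $\langle x,y\rangle=x^Hy$. The support of a row is the set of columns in which it is nonzero.

\section{Definitions and Some Known Results}

\begin{definition}
A GCOD $\mathcal O_z[p,n,k]$ is a $p\times n$ matrix whose entries are complex linear combinations of $z_1,\dots,z_k,z_1^*,\dots,z_k^*$, such that
\[
\mathcal O_z^H\mathcal O_z=\mathrm{diag}(D_1,\dots,D_n),
\]
where each $D_i$ is a positive definite quadratic form in $x=(\mathrm{Re}\,z,\mathrm{Im}\,z)\in\mathbb R^{2k}$. It has equal weights if every $D_i$ is $\sum_l|z_l|^2$. A COD is an equal weight GCOD with all entries of the form $0$, $\pm z_l$ or $\pm z_l^*$.
\end{definition}

This includes the customary case $D_i=\sum_l d_{il}|z_l|^2$ with $d_{il}>0$. Two GCODs are \emph{equivalent} if one is obtained from the other by a real orthogonal substitution of $x$ and left multiplication by a unitary matrix. The \emph{catenation} of designs is obtained by stacking them, on disjoint sets of variables.

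Write column $i$ as $\sqrt2A_ix$, where $A_i$ is a complex $p\times2k$ matrix, and put $B_i=\overline{A_i}$. A complex matrix $M$ satisfies $x^TMx=0$ for all real $x$ if and only if $M+M^T=0$. Since $(A_i^HA_j)^T=B_j^HB_i$, orthogonality of the columns means
\begin{equation}\label{eq:rel}
A_i^HA_j+B_j^HB_i=0\qquad(i\ne j).
\end{equation}
The matrix of $D_i$ is $A_i^HA_i+B_i^HB_i$. It is positive definite, and it is $I$ in the equal weight case.

\begin{definition}
A system with $n$ columns consists of linear maps $A_i:V\to P$ and $B_i:V\to Q$, $i\in[n]$, which satisfy \eqref{eq:rel} and $K_i\cap L_i=0$, where
\[
K_i=\ker B_i,\qquad L_i=\ker A_i .
\]
\end{definition}

The definition is symmetric in $A$ and $B$. By \eqref{eq:rel}, every system satisfies
\begin{equation}\label{eq:orth}
A_jK_i\perp\im A_i,\qquad B_jL_i\perp\im B_i\qquad(i\neq j).
\end{equation}
A GCOD gives a system with $V=\mathbb C^{2k}$, $P=Q=\mathbb C^p$ and $K_i=\overline{L_i}$. Hence $\rank A_i\ge k$, with equality if and only if $V=K_i\oplus L_i$. For $S\subseteq[n]$ put
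\[
V_S=\bigcap_{i\in S}L_i\cap\bigcap_{i\notin S}K_i .
\]
For a GCOD we have $\overline{V_S}=V_{S^c}$.

\begin{definition}
A GCOD is of first type if $\rank A_i=k$ and $A_jL_i\subseteq\im A_i$ for all $i,j$.
\end{definition}

In words, the entries of column $i$ span a space of linear forms of the least possible dimension, and a linear combination of rows that vanishes in column $i$ has all its entries in that space. This extends the definition in \cite{LK}.

\begin{lemma}
A COD is of first type if and only if, up to the order of rows and columns, it has no submatrix $\left(\begin{smallmatrix}\pm z_l&0\\0&\pm z_l^*\end{smallmatrix}\right)$.
\end{lemma}
\begin{proof}
Each variable occurs exactly once in each column. So $\rank A_i=k$, and a combination of rows vanishes in column $i$ only if it uses rows that have a zero there. Thus the COD fails to be of first type exactly when, for some $i$, $j$ and $\zeta\in\{z_l,z_l^*\}$, a row $r$ has entries $(0,\pm\zeta)$ in columns $(i,j)$ and a row $r'$ has entries $(\pm\zeta^*,b)$. In the inner product of the two columns, the term $\pm\zeta b$ from row $r'$ could only be cancelled by row $r$, which contributes zero. So $b=0$.
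\end{proof}

We quote the constructions of Li and Kan. The maximal-rate ones among them go back to \cite{Lia03,LFX05}.

\begin{theorem}[{\cite[Section 4]{LK}}]\label{thm:known}
For $0\le w\le n/2$ there is a first type COD $\mathcal G_n^w$ with parameter $[\binom n{w+1}+\binom n{w-1},n,\binom nw]$. Its rows consist of one row for each support of size $w+1$, together with one row for each support of size $n-w+1$.

When $4\mid n$ there is a first type COD $\mathcal H_n^m$ with parameter $[\binom n{m+1},n,\binom{n-1}m]$. It has one row for each support of size $m+1$.
\end{theorem}

For $0\le w\le n/2$ let $\mathcal A_w=\mathcal G^w_n$, except that $\mathcal A_{m}=\mathcal H^m_n$ when $4\mid n$. Let $[p_w,n,k_w]$ be the parameter of $\mathcal A_w$. Then
\begin{equation}\label{eq:top}
(p_{\lfloor n/2\rfloor},k_{\lfloor n/2\rfloor})=e_n\left(\binom{2m}{m-1},\binom{2m-1}{m}\right),
\end{equation}
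where $e_n=2$ if $n\equiv2\pmod4$ and $e_n=1$ otherwise. So $\mathcal A_{\lfloor n/2\rfloor}$ has rate $\frac{m+1}{2m}$.

\section{Upper Bound of the Code Rate}

Fix a system with $n$ columns. For a subspace $W\subseteq V$ put $A(W)=\sum_tA_tW$ and $B(W)=\sum_tB_tW$. Let $F_1\supseteq\dots\supseteq F_n$ and $E_1\supseteq\dots\supseteq E_n$ be any two chains of subspaces of $V$. Put $W_{ij}=F_i\cap E_j$ and
\[
\Delta_n(F,E)=\sum_{i=1}^n i\dim A(F_i)+\sum_{j=1}^n j\dim B(E_j)-\sum_{i+j\le n+1}\dim W_{ij}.
\]
Here and below $i,j\ge1$, and $\Delta_0=0$. We will show that $\Delta_n\ge0$.

Write $K=K_n$ and $L=L_n$. For a subspace $W$ let
\[
\mu(W)=\dim W-\dim(W\cap K)-\dim(W\cap L),
\]
which is nonnegative because $K\cap L=0$. Define two chains of length $n-1$ by
\[
F_i'=F_{i+1}+(F_i\cap K),\qquad E_j'=E_{j+1}+(E_j\cap L).
\]
For $i+j\le n$, the space $F'_i\cap E'_j$ contains
\[
Z_{ij}=W_{i+1,j+1}+(W_{i,j+1}\cap K)+(W_{i+1,j}\cap L).
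\]

\begin{lemma}\label{lem:step}
With $\Delta_{n-1}$ computed in the system of the first $n-1$ columns,
\[
\Delta_n(F,E)\ge\Delta_{n-1}(F',E')+\mu(W_{11})+\sum_{i+j\le n}\dim\big((F'_i\cap E'_j)/Z_{ij}\big).
\]
\end{lemma}
\begin{proof}
Let $A'(W)$ and $B'(W)$ be the sums over the first $n-1$ columns.

\textbf{Step 1: the images.} Put $Y_i=A(F_i)$, $Y_{n+1}=0$ and $N=\ker A_n^H$. Let
\[
r_i=\dim Y_i-\dim(Y_i\cap N)=\dim A_n^HY_i .
\]
Since $Y_i\supseteq A_nF_i$ and $A_n^H$ is injective on $\im A_n$, we have $r_i\ge\dim A_nF_i$. By \eqref{eq:orth},
\[
A'(F'_i)\subseteq Y_{i+1}+(Y_i\cap N),
\]
and the right side has dimension $\dim Y_i-r_i+r_{i+1}$. This number is nonnegative also for $i=n$. As $\sum_{i=1}^n i(r_i-r_{i+1})=\sum_{i=1}^n r_i$, we get
\begin{equation}\label{eq:A}
\sum_{i=1}^{n}i\dim A(F_i)-\sum_{i=1}^{n-1}i\dim A'(F_i')\ge\sum_{i=1}^n\dim A_nF_i .
\end{equation}
By symmetry,
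\begin{equation}\label{eq:B}
\sum_{j=1}^{n}j\dim B(E_j)-\sum_{j=1}^{n-1}j\dim B'(E_j')\ge\sum_{j=1}^n\dim B_nE_j .
\end{equation}

\textbf{Step 2: the intersections.} Put $\kappa_{ij}=\dim(W_{ij}\cap K)$, $\lambda_{ij}=\dim(W_{ij}\cap L)$ and $\mu_{ij}=\mu(W_{ij})$. Suppose that $a\in W_{i,j+1}\cap K$, $b\in W_{i+1,j}\cap L$ and $a+b\in W_{i+1,j+1}$. Since $b$ and $a+b$ lie in $F_{i+1}$, so does $a$. Hence $a$, and then $b$, lies in $W_{i+1,j+1}$. So $W_{i+1,j+1}$ meets $(W_{i,j+1}\cap K)\oplus(W_{i+1,j}\cap L)$ exactly in $(W_{i+1,j+1}\cap K)\oplus(W_{i+1,j+1}\cap L)$. Therefore
\[
\dim Z_{ij}=\kappa_{i,j+1}+\lambda_{i+1,j}+\mu_{i+1,j+1}.
\]
Sum this over $i+j\le n$, and compare with the sum of $\dim W_{ij}=\kappa_{ij}+\lambda_{ij}+\mu_{ij}$ over $i+j\le n+1$. Every term of the second sum occurs in the first, except the $\kappa_{i1}$, the $\lambda_{1j}$, and the $\mu_{ij}$ with $i=1$ or $j=1$. All terms are nonnegative, so
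\[
\sum_{i+j\le n+1}\dim W_{ij}-\sum_{i+j\le n}\dim Z_{ij}\le\sum_{i=1}^n(\kappa_{i1}+\mu_{i1})+\sum_{j=1}^n(\lambda_{1j}+\mu_{1j})-\mu_{11}.
\]
Now $\kappa_{i1}+\mu_{i1}=\dim A_nW_{i1}\le\dim A_nF_i$, and likewise $\lambda_{1j}+\mu_{1j}\le\dim B_nE_j$. Subtracting the last display from the sum of \eqref{eq:A} and \eqref{eq:B} proves the lemma.
\end{proof}

\begin{theorem}\label{thm:system}
In every system with $n$ columns, $\Delta_n(F,E)\ge0$ for all chains $F,E$. In particular, for positive integers $w,s$ with $w+s=n+1$,
\[
w(w+1)\dim P+s(s+1)\dim Q\ge2ws\dim V .
\]
\end{theorem}
\begin{proof}
The first claim follows from Lemma \ref{lem:step} by induction on $n$. For the second, take
\begin{equation}\label{eq:box}
F_i=\begin{cases}V,&i\le w,\\0,&i>w,\end{cases}\qquad
E_j=\begin{cases}V,&j\le s,\\0,&j>s.\end{cases}
\end{equation}
Then $0\le\Delta_n(F,E)\le\binom{w+1}2\dim P+\binom{s+1}2\dim Q-ws\dim V$.
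\end{proof}

\begin{theorem}\label{thm:rate}
Every GCOD $\mathcal O_z[p,n,k]$ satisfies $\frac kp\le\frac{m+1}{2m}$, and this bound is attained for every $n$.
\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:system} with $w=m$, $\dim V=2k$ and $\dim P=\dim Q=p$. If $n=2m-1$, then $s=m$ and $m(m+1)p\ge2m^2k$. If $n=2m$, then $s=m+1$ and $(m+1)^2p\ge2m(m+1)k$. The bound is attained by \eqref{eq:top}.
\end{proof}

\section{Structures of First Type GCODs}

For $T\subseteq[n]$ put
\[
P_T=\bigcap_{i\in T}\im A_i\cap\bigcap_{i\notin T}(\im A_i)^\perp .
\]
These spaces are mutually orthogonal. In a COD, $P_T$ is the coordinate subspace of the rows with support $T$.

\begin{lemma}\label{lem:pattern}
In a first type GCOD, $V=\bigoplus_SV_S$ and $P=\bigoplus_TP_T$. For $j\notin S$, the map $A_j$ is a bijection from $V_S$ to $P_{S+j}$. The number $c_w=\dim V_S$ depends only on $w=|S|$, and $c_w=c_{n-w}$. Hence
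\begin{equation}\label{eq:count}
2k=\sum_{w=0}^nc_w\binom nw,\qquad p=\dim P_\emptyset+\sum_{w=0}^nc_w\binom n{w+1}.
\end{equation}
\end{lemma}
\begin{proof}
We have $V=K_i\oplus L_i$. For $j\ne i$, the space $A_jL_i$ lies in $\im A_i$, while $A_jK_i$ is orthogonal to $\im A_i$. So $L_j=(L_j\cap K_i)\oplus(L_j\cap L_i)$, and by conjugation $K_j$ splits in the same way. The $n$ projections onto $K_i$ along $L_i$ therefore commute, and $V=\bigoplus_SV_S$.

The same two facts show that $A_jV_S\subseteq P_{S+j}$ for $j\notin S$. The map $A_j$ is injective on these $V_S$ and kills the others. Since $P_{S+j}\subseteq\im A_j$ and the $P_T$ are orthogonal, $A_jV_S=P_{S+j}$. It follows that $P=\bigoplus_TP_T$, and that $\dim V_S$ is unchanged when one element of $S$ is exchanged for another. Finally, $\overline{V_S}=V_{S^c}$ gives $c_w=c_{n-w}$.
\end{proof}

The next lemma extends the sign obstruction found for CODs in \cite{AKM10} and reproved in \cite{LK}. Phases of determinants take the place of signs.

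\begin{lemma}\label{lem:parity}
In a first type GCOD with $n=2m$ and $m$ odd, $c_m$ is even.
\end{lemma}
\begin{proof}
Assume $c_m>0$ and put $\varepsilon=(-1)^{c_m}$. Let $S$ and $S'=S-i+j$ be $m$-sets, where $i\in S$ and $j\notin S$. By Lemma \ref{lem:pattern} and its conjugate, we have isomorphisms $V_S\to V_{S'}$ given by
\[
\alpha_{S\to S'}=A_i^{-1}A_j,\qquad\beta_{S\to S'}=B_j^{-1}B_i .
\]
They pass through $P_{S+j}$ and $\overline{P_{(S-i)^c}}$, respectively. Choose bases of the $V_S$ so that the basis of $V_{S^c}$ is conjugate to that of $V_S$. Let $a(S\to S')=\det\alpha_{S\to S'}/|\det\alpha_{S\to S'}|$, and extend $a$ multiplicatively to paths of exchanges. Reversing a path inverts $a$.

For $y\in V_S$ and $y'\in V_{S'}$, equation \eqref{eq:rel} gives
\[
\langle A_iy',A_i\alpha y\rangle+\langle B_jy',B_j\beta y\rangle=0 .
\]
Since $A_i$ and $B_j$ are injective on $V_{S'}$, this reads $M_1\alpha=-M_2\beta$ with $M_1,M_2$ positive definite. So the phase of $\det\beta_{S\to S'}$ is $\varepsilon a(S\to S')$. The conjugate of $\alpha_{S\to S'}$ is $\beta_{S^c\to S'^c}$, and hence
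\begin{equation}\label{eq:conj}
a(S^c\to S'^c)=\varepsilon\,\overline{a(S\to S')}.
\end{equation}

Around a triangle of $m$-sets inside one $(m+1)$-set, the maps $\alpha$ compose to the identity, so $a=1$. Around a triangle of $m$-sets containing one $(m-1)$-set, the maps $\beta$ compose to the identity, so $a=\varepsilon^3=\varepsilon$.

Two disjoint exchanges $i\to j$ and $i'\to j'$ span a square. Omitting the common elements, its vertices are $\{i,i'\}$, $\{j,i'\}$, $\{j,j'\}$, $\{i,j'\}$. Joining them to $\{i,j\}$ cuts the square into two triangles of each kind, so $a=\varepsilon^2=1$ around it. Thus disjoint exchanges can be reordered without changing $a$.

Let $\gamma$ be the path from $[m]$ to $[m]^c$ given by the exchanges $t\to m+t$, $t=1,\dots,m$. Let $\gamma^c$ be the path of complements. It differs from the reverse of $\gamma$ only in the order of its exchanges, so $a(\gamma^c)=\overline{a(\gamma)}$. By \eqref{eq:conj}, $a(\gamma^c)=\varepsilon^m\overline{a(\gamma)}$. As $m$ is odd, $\varepsilon=1$.
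\end{proof}

\begin{lemma}\label{lem:unique}
Two equal weight first type GCODs with the same parameter are equivalent if and only if they have the same $c_0,\dots,c_n$.
\end{lemma}
\begin{proof}
The $c_w$ are clearly invariant. For the converse, we first derive the anticommutation relations familiar from fermionic operators.

The Hermitian matrix $A_i^HA_i=I-B_i^HB_i$ is $0$ on $L_i$ and $I$ on $K_i$. So $K_i=L_i^\perp$, the maps $A_i,B_i$ are partial isometries, and $\im B_i^H=L_i$. In particular $A_iB_i^H=0$.

For $j\ne i$, the inclusion $A_jL_i\subseteq\im A_i$ gives $A_jB_i^H=A_iA_i^HA_jB_i^H$. Taking the transpose, we get $A_iB_j^H=A_iB_j^HB_iB_i^H$. By \eqref{eq:rel}, the two right sides are negatives of each other. Hence
\begin{equation}\label{eq:car}
A_jB_i^H+A_iB_j^H=0\qquad\text{for all }i,j.
\end{equation}

Put $X_{ij}=B_i^HB_j=\delta_{ij}I-A_j^HA_i$, so that $X_{ij}^H=X_{ji}$. By the adjoint of \eqref{eq:car},
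\[
X_{ij}X_{rt}=\delta_{rt}X_{ij}-B_i^HB_jA_t^HA_r=\delta_{rt}X_{ij}+B_i^HB_tA_j^HA_r .
\]
That is,
\[
X_{ij}X_{rt}+X_{it}X_{rj}=\delta_{rt}X_{ij}+\delta_{jr}X_{it}.
\]
Applying this to $(j,i,t,r)$ and taking adjoints gives
\[
X_{rt}X_{ij}+X_{it}X_{rj}=\delta_{rt}X_{ij}+\delta_{it}X_{rj}.
\]
So $[X_{ij},X_{rt}]=\delta_{jr}X_{it}-\delta_{it}X_{rj}$, and $V$ is a representation of the Lie algebra $\mathfrak{gl}_n(\mathbb C)$. It is completely reducible because $X_{ij}^H=X_{ji}$. On $V_S$, the operator $X_{ii}$ is $1$ if $i\in S$ and $0$ otherwise. So the $c_w$ determine the weight multiplicities, and therefore the representation.

Let a second design, written with primes, have the same parameter and the same $c_w$. Then there is an invertible $Y$ with $YX_{ij}=X'_{ij}Y$ for all $i,j$. Since $\overline{X_{ij}}=\delta_{ij}I-X_{ji}$, and similarly for $X'_{ij}$, the matrices $\mathrm{Re}\,Y$ and $\mathrm{Im}\,Y$ satisfy the same equations. The polynomial $\det(\mathrm{Re}\,Y+\tau\,\mathrm{Im}\,Y)$ is nonzero at $\tau=\sqrt{-1}$, so we may take $Y$ real.

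Now $Y^TY$ commutes with all $X_{ij}$. Hence $R=Y(Y^TY)^{-1/2}$ is real orthogonal and $RX_{ij}=X'_{ij}R$. Thus $(A'_iR)^H(A'_jR)=A_i^HA_j$ for all $i,j$. The block matrices $(A_1'R,\dots,A_n'R)$ and $(A_1,\dots,A_n)$ have the same size and the same Gram matrix, so they differ by a unitary left factor.
\end{proof}

\section{Structures of Maximal-Rate GCODs}

In this section $\mathcal O_z[p,n,k]$ is a GCOD of rate $\frac{m+1}{2m}$. We do not assume that it is of first type.

\begin{lemma}\label{lem:split}
Every $A_i$ has rank $k$, and $V=\bigoplus_SV_S$.
\end{lemma}
\begin{proof}
Take the chains \eqref{eq:box} with $w=m$ and $s=n+1-m$. By the proof of Theorem \ref{thm:rate}, $\Delta_n(F,E)=0$ for every order of the columns. So all terms on the right side of Lemma \ref{lem:step} vanish. Putting column $a$ last, $\mu(V)=0$ says that $V=K_a\oplus L_a$. Hence $\rank A_a=k$.

It remains to show that the projections onto $K_a$ along $L_a$ commute. It suffices to prove, for $a\ne b$, that
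\begin{equation}\label{eq:four}
V=(K_a\cap K_b)\oplus(K_a\cap L_b)\oplus(L_a\cap K_b)\oplus(L_a\cap L_b).
\end{equation}
If $n=2$, then $p=k$ and $A_a$ is onto. By \eqref{eq:orth}, $K_a\subseteq L_b$. Equality holds by dimension, and likewise $K_b=L_a$. This gives \eqref{eq:four}.

Let $n\ge3$, so that $w,s\ge2$. After column $a$ is deleted, we have $\Delta_{n-1}(F',E')=0$ and
\[
F'_{w-1}=E'_{s-1}=V,\qquad F'_w=K_a,\qquad E'_s=L_a .
\]
Apply Lemma \ref{lem:step} again, deleting column $b$. The term $(i,j)=(w-1,s-1)$ of the last sum must vanish, which says
\[
(K_a+K_b)\cap(L_a+L_b)=(L_a\cap K_b)+(K_a\cap L_b).
\]
Since $K_a+L_a=V$, the left side has dimension
\[
\dim(K_a+K_b)+\dim(L_a+L_b)-2k=2k-\dim(K_a\cap K_b)-\dim(L_a\cap L_b).
\]
The four spaces in \eqref{eq:four} are independent, and we have shown that their dimensions add up to $2k$.
\end{proof}

With this decomposition available, we can use a linear version of Liang's count of rows \cite{Lia03}.

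\begin{lemma}\label{lem:delay}
There is an integer $c$ such that $\dim V_S=c$ if $|S|\in\{m,n-m\}$, and $V_S=0$ otherwise. Moreover,
\[
p=c\binom{2m}{m-1},\qquad k=c\binom{2m-1}{m}.
\]
If $n$ is even, then $\mathcal O_z$ is of first type.
\end{lemma}
\begin{proof}
For $J\subseteq[n]$ let $K_J=\bigcap_{i\in J}K_i=\bigoplus_{S\subseteq J^c}V_S$. Given an ordering $\sigma$ of $[n]$, put $J_t=\{\sigma(1),\dots,\sigma(t)\}$. By \eqref{eq:orth}, the spaces $A_{\sigma(t)}K_{J_t}$ are mutually orthogonal. Also $A_{\sigma(t)}$ is injective on $K_{J_t}$. Therefore
\begin{equation}\label{eq:order}
p\ge\sum_{t=1}^n\dim K_{J_t}.
\end{equation}
A space $V_S$ is counted on the right once for each element that precedes all elements of $S$. On average over $\sigma$, there are $\frac{n-|S|}{|S|+1}$ such elements. Using $\dim V_S=\dim V_{S^c}$, we obtain $p\ge\sum_S\phi(|S|)\dim V_S$, where
\[
\phi(j)=\frac12\left(\frac{n-j}{j+1}+\frac{j}{n-j+1}\right)=\frac{(n+1)(n+2)}{2(j+1)(n-j+1)}-1 .
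\]
The minimum of $\phi$ on $\{0,\dots,n\}$ is $\frac m{m+1}$, attained only at $m$ and $n-m$. But $p=\frac m{m+1}\dim V$. So $V_S=0$ for all other sizes, and \eqref{eq:order} is an equality for every $\sigma$.

Swapping $\sigma(t)$ and $\sigma(t+1)$ changes only the set $J_t$. Hence $\dim K_J$ depends only on $|J|$. By induction on $|S|$, the number $\dim V_S$ depends only on $|S|$, and it is the same for sizes $m$ and $n-m$. Summing these dimensions gives $2k=c\binom{2m}m$ for both parities of $n$, and the formulas for $p$ and $k$ follow.

Let $n=2m$, $|T|=m+1$ and $i\in T$. Choose $\sigma$ to list $T^c$ first and $i$ next. Then $K_{J_m}=V_{T-i}$, and $K_{J_t}=0$ for $t>m$. Equality in \eqref{eq:order} gives $P=\bigoplus_{t\le m}A_{\sigma(t)}K_{J_t}$. The first $m-1$ summands lie in $\sum_{l\notin T}\im A_l$, and the last one is orthogonal to this sum. So
\[
A_iV_{T-i}=\Big(\sum_{l\notin T}\im A_l\Big)^\perp ,
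\]
which does not depend on $i\in T$. For an $m$-set $S$ with $i\in S$ and $j\notin S$, we conclude that $A_jV_S=A_iV_{S+j-i}$. Hence $A_jL_i\subseteq\im A_i$.
\end{proof}

\begin{lemma}\label{lem:equal}
If $\mathcal O_z$ has equal weights, then it is of first type, for every $n$.
\end{lemma}
\begin{proof}
For unitary $U$, the matrix $\mathcal O_zU$ is again a maximal-rate GCOD. By Lemma \ref{lem:split}, $\sum_iu_iA_i$ has rank $k$ for every nonzero $u\in\mathbb C^n$.

Suppose that $y\in L_i$ and $A_jy\notin\im A_i$. Choose $y_1,\dots,y_k$ such that the $A_iy_t$ form a basis of $\im A_i$. For small $\tau\ne0$, the $k$ vectors $(A_i+\tau A_j)y_t$ and the vector $\tau^{-1}(A_i+\tau A_j)y=A_jy$ are independent. Then $A_i+\tau A_j$ has rank greater than $k$, a contradiction.
\end{proof}

\section{Conclusion}

\begin{theorem}\label{thm:first}
A first type GCOD with parameter $[p,n,k]$ exists if and only if there are nonnegative integers $t_{-1},t_0,\dots,t_{\lfloor n/2\rfloor}$ with
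\[
p=t_{-1}+\sum_{w=0}^{\lfloor n/2\rfloor}t_wp_w,\qquad k=\sum_{w=0}^{\lfloor n/2\rfloor}t_wk_w .
\]
Every equal weight first type GCOD is equivalent to the catenation of $t_{-1}$ zero rows and $t_w$ copies of each $\mathcal A_w$, for exactly one such choice of integers.
\end{theorem}
\begin{proof}
These catenations are first type CODs with the stated parameters, and the numbers $c_w$ add under catenation. By Lemma \ref{lem:pattern} and the supports listed in Theorem \ref{thm:known}, $\mathcal A_w$ has $c_w=c_{n-w}=1$ and all other $c_j=0$. The one exception is $n\equiv2\pmod4$ and $w=m$, where $c_m=2$.

Given a first type GCOD, put $t_{-1}=\dim P_\emptyset$ and $t_w=c_w$, except that $t_m=c_m/2$ when $n\equiv2\pmod4$. These are integers by Lemma \ref{lem:parity}. They give the only catenation with the same $c_w$ and the same $\dim P_\emptyset$. By \eqref{eq:count} it has the same parameter. Lemma \ref{lem:unique} completes the proof.
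\end{proof}

Our equivalence has to mix rows and variables linearly, so it is coarser than that of \cite{LK}. For instance, when $4\mid n$, it identifies $\mathcal G^m_n$ with two copies of $\mathcal H^m_n$.

\begin{theorem}\label{thm:max}
Let $n=2m$ or $2m-1$, and let $e_n=2$ if $n\equiv2\pmod4$ and $e_n=1$ otherwise. The maximal rate of a GCOD with $n$ columns is $\frac{m+1}{2m}$. The parameters of maximal-rate GCODs are exactly
\[
\left[te_n\binom{2m}{m-1},\;n,\;te_n\binom{2m-1}{m}\right],\qquad t=1,2,\dots .
\]
In particular, the minimal delay is $e_n\binom{2m}{m-1}$. An equal weight GCOD with this parameter is equivalent to the catenation of $t$ copies of $\mathcal A_{\lfloor n/2\rfloor}$.
\end{theorem}
\begin{proof}
The rate is Theorem \ref{thm:rate}, and the parameters are achieved by \eqref{eq:top}. Conversely, Lemma \ref{lem:delay} gives the parameter with $c$ in place of $te_n$. If $n\equiv2\pmod4$, the design is of first type by the same lemma, so $c$ is even by Lemma \ref{lem:parity}.

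An equal weight design is of first type by Lemma \ref{lem:equal}. By Lemma \ref{lem:delay}, it has the same $c_w$ as $t$ copies of $\mathcal A_{\lfloor n/2\rfloor}$. Now apply Lemma \ref{lem:unique}.
\end{proof}

We have not determined the parameters of designs that are neither of first type nor of maximal rate. That problem is open even for CODs \cite{GLK}, and we do not settle Li's conjecture for those designs.

\end{document}
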